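\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Quota}{\textsc{Quota}}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\QM}{\textsc{QuotaAndMatch}}

\begin{document}

\title{Assigning Strategic Jobs to Machines Without Money or Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the generalized assignment problem when each job is an agent who privately knows the machines it can run on, and payments are not allowed. The known strategyproof mechanisms with a constant approximation guarantee rely on randomization. We show that any amount of slack makes randomization unnecessary. For every $\delta\in(0,1]$, we give a deterministic, strategyproof, polynomial-time mechanism that obtains a $\frac{\delta}{10+\delta}$-fraction of the optimum and exceeds no capacity by more than a $\delta$-fraction. It respects all capacities exactly if no job takes up more than a $(1-\delta)$-fraction of a machine. The guarantee does not depend on the number of jobs or machines, or on the range of the values, and it can be raised towards $1/2$ as jobs become small. For arbitrary sizes and exact capacities, we show that one fair coin suffices for a universally strategyproof $\frac1{12}$-approximation. Whether this last coin can be removed remains open.
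\end{abstract}

\maketitle

\section{Introduction}

Many institutions place applicants with providers of limited capacity and may not charge for the placement: patients are referred to clinics, families are resettled in municipalities, and experiments are scheduled on shared instruments. The standard model for such tasks is the \emph{generalized assignment problem} (GAP). There are $n$ jobs and $m$ machines, and we scale all capacities to $1$. Assigning job $i$ to machine $j$ yields a value $v_{ij}>0$ and uses up a size $s_{ij}\in(0,1]$. The goal is to assign each job to at most one machine so that the capacities are respected and the total value is maximized.

Dughmi and Ghosh~\cite{DG} introduced a strategic version of this problem. Values and sizes are public, but only the job knows which machines are compatible with it, and each job wants its own assignment to be as valuable as possible. To see the difficulty, let all sizes be $1$. Suppose that job $1$ has value $3$ on machine $1$ and value $2$ on machine $2$, while job $2$ can only use machine $1$, with value $2$. The optimum sends job $1$ to machine $2$. If job $1$ conceals machine $2$, the optimum gives it machine $1$, which it prefers. A mechanism is \emph{strategyproof} if no job can ever gain from a false report.

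When every machine holds one job, picking pairs in decreasing order of value is strategyproof and $\frac12$-approximate, and no deterministic mechanism does better~\cite{DG}. With general sizes this rule fails, because one job of value $2$ and size $1$ can block many tiny jobs of value $1$. For the general problem, Dughmi and Ghosh gave a logarithmic approximation that is strategyproof in expectation. Chen, Gravin, and Lu~\cite{CGL} then obtained a constant factor with a universally strategyproof mechanism, which flips a coin for each job and uses the sampled jobs to estimate the optimum. They also showed that their deterministic deferred acceptance algorithm, in which machines rank jobs by density, can be manipulated. To our knowledge, no deterministic mechanism with a constant guarantee was known, even if all jobs are small or the capacities may be exceeded by a constant factor.

\subsection{Our Contribution and Techniques}

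We show that a deterministic constant-factor mechanism exists whenever there is a constant amount of slack. The slack may come either from the jobs being smaller than the machines or from a slight overload; see Theorem~\ref{thm:main}. Table~\ref{tab:results} lists all our bounds. All our mechanisms run in polynomial time.

We start from an idea that Cembrano, Klimm, and Knaack~\cite{CKK} used for a single knapsack whose items are owned by strategic agents. They do not round the fractional greedy solution. They use it only to hand out \emph{quotas}, and every agent receives its own optimum within its quota. A separate rule deals with one large item.

With many machines, this idea meets a new obstacle. A job that enters one machine displaces other jobs, these move to other machines, and the chain may return to the first job. Its quotas thus depend on its own report in a way it can exploit. We therefore read the quotas of a job off the fractional solution of the instance \emph{without that job}, and give the job its best machine with a positive quota. Strategyproofness is then immediate. However, the $n$ jobs now consult $n$ different fractional solutions, and many of them might see room on the same machine.

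Our main technical result, Lemma~\ref{lem:load}, states that this causes an overload of at most three job sizes. It rests on the definition of the fractional solution. We round densities to powers of two by padding the \emph{sizes}, so that the values stay exact, and machines break ties between equal densities by value. A chain of displacements then either moves on to less valuable pairs or loses half of its value, so it cannot come back with much force. The proof turns this into a weighted exchange inequality, which it applies along a sequence of instances in which a machine rejects more and more jobs.

This yields a mechanism for small jobs (Theorem~\ref{thm:quota}). Adding a greedy matching for the large jobs gives our main theorem. Without any slack, we fall short of a deterministic mechanism for all instances. We obtain one against jobs that hide machines, provided that the sizes of each job are within a constant factor of each other (Theorem~\ref{thm:spread}). In general, we reduce the randomness from one coin per job to one coin in total (Theorem~\ref{thm:coin}).

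\begin{table}[tb]
\small
\begin{tabular}{@{}lllll@{}}
\toprule
Instances & Load & Randomness & Guarantee & Reference\\
\midrule
one job per machine & $1$ & none & $1/2$ & \cite{DG}\\
general & $1$ & one coin per job & constant & \cite{CGL}\\
\midrule
sizes at most $1-\delta$ & $1$ & none & $\delta/(10+\delta)$ & Theorem~\ref{thm:main}\\
general & $1+\delta$ & none & $\delta/(10+\delta)$ & Theorem~\ref{thm:main}\\
sizes at most $\eta^2$ & $1$ & none & $(1-2\eta)/(2-2\eta)$ & Corollary~\ref{cor:small}\\
general & $3+1/\eta$ & none & $1/(2+\eta)$ & Corollary~\ref{cor:small}\\
size spread $\Lambda$, hiding only & $1$ & none & $1/(6+10\Lambda)$ & Theorem~\ref{thm:spread}\\
general & $1$ & one coin & $1/12$ & Theorem~\ref{thm:coin}\\
\bottomrule\\
\end{tabular}
\caption{Strategyproof mechanisms for GAP, with earlier results on top. Guarantees are always relative to the optimum with load $1$.}
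\label{tab:results}
\end{table}

\subsection{Further Related Work}

Approximate mechanism design without money was proposed as an agenda by Procaccia and Tennenholtz~\cite{PT}. Dughmi and Ghosh~\cite{DG} also gave randomized constant-factor mechanisms for the cases in which the size or the value of a job is the same on all machines. Colini-Baldeschi et al.~\cite{CKST} study their model with predictions, and Fadaei and Bichler~\cite{FB} let the machines be the agents. Cembrano, Klimm, Knaack, and Merino~\cite{CKKM} allow an agent to own several jobs and obtain a logarithmic guarantee in expectation. For $2$-exchange systems, they also group items into geometric classes.

Several of our ingredients have a history. Ranking jobs by density under a reduced capacity appears in~\cite{CGL}. Our fractional solution is a stable allocation in the sense of Ba\"iou and Balinski~\cite{BB}, in the version with machine-dependent sizes of Dean and Swar~\cite{DS}. Our exchange inequality is a weighted relative of the counting argument behind the rural hospitals theorem~\cite{Roth}. Computing an agent's offer from the other reports is the principle of bid-independent auctions~\cite{GHKSW}. Allocating space greedily and letting each agent use it optimally was also done by Aggarwal et al.~\cite{ABMMP}. Finally, exceeding capacities by a bounded amount is a standard relaxation for GAP since the work of Shmoys and Tardos~\cite{ST}.

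\section{Preliminaries}

Let $U\subseteq[n]\times[m]$ be a public set of job--machine pairs, called \emph{edges}. Each edge $e$ has a rational value $v_e>0$ and a rational size $s_e\in(0,1]$. Let $U_i$ be the set of edges of job $i$. The type of job $i$ is the set $E_i\subseteq U_i$ of its compatible edges. We write $E=\bigcup_iE_i$ and $E_{-i}=E\setminus E_i$, and $E^j$ for the set of edges of $E$ at machine $j$.

An \emph{assignment} is a set $A\subseteq E$ with at most one edge per job, and its value is $v(A)=\sum_{e\in A}v_e$. The \emph{load} of a machine is the total size of its edges in $A$. The assignment is \emph{feasible} if all loads are at most $1$. We let $\OPT(E)$ be the maximum value of a feasible assignment. It is at most
\[
\LP(E)=\max\Big\{\sum_{e\in E}v_ey_e \;\Big|\; y\ge0,\ \sum_{e\in E_i}y_e\le1\text{ for all }i,\ \sum_{e\in E^j}s_ey_e\le1\text{ for all }j\Big\}.
\]

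A deterministic mechanism maps the reported edges to an assignment. The utility of job $i$ is $v_e$ if it is assigned a compatible edge $e$, and $0$ otherwise. The mechanism is \emph{strategyproof} if, for all reports of the other jobs, reporting $E_i$ is at least as good for job $i$ as reporting any other subset of $U_i$. It is \emph{strategyproof against hiding} if this holds for all subsets of $E_i$. A lottery over strategyproof deterministic mechanisms is \emph{universally strategyproof}. A mechanism is \emph{$\alpha$-approximate} if its (expected) value is at least $\alpha\cdot\OPT(E)$ for every $E$.

We fix a strict total order $\prec$ on $U$, the \emph{value order}, such that $e\prec f$ implies $v_e\ge v_f$. The words first, earlier, and next refer to this order. We will establish strategyproofness through the following standard observation.

\begin{lemma}\label{lem:menu}
Suppose that for each job $i$ there is a \emph{menu} $Q_i\subseteq U_i$ that does not depend on the report of $i$, and that $i$ is assigned its first reported edge in $Q_i$, or nothing if there is none. Then the mechanism is strategyproof.
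\end{lemma}

\begin{proof}
Under any report, job $i$ has positive utility only if it receives an edge of $E_i\cap Q_i$. The truthful report yields a most valuable edge of this set.
\end{proof}

\subsection{Greedy Matching}

The mechanism \Match\ of Dughmi and Ghosh~\cite{DG} scans the reported edges in value order. It selects an edge if neither its job nor its machine has been used. Its output is feasible, since every machine gets at most one job.

\begin{lemma}\label{lem:match}
\Match\ has the form described in Lemma~\ref{lem:menu}. If $g_i$ and $G_j$ denote the values of the selected edges at job $i$ and at machine $j$ (zero if there is none), then $v_e\le g_i+G_j$ for every reported edge $e=(i,j)$.
\end{lemma}

\begin{proof}
Let $Q_i$ contain $e=(i,j)$ if the run on $E_{-i}$ selects no edge at $j$ that is earlier than $e$. The runs on $E$ and on $E_{-i}$ agree until job $i$ is matched, so $i$ receives the first edge of $E_i\cap Q_i$. For the second claim, an edge is either selected or shares an endpoint with an earlier selected edge.
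\end{proof}

\subsection{Fractional Greedy Solution}

Fix rational constants $K>1$ and $c>0$. The \emph{rounded density} $\rho_e$ of an edge is the largest integer power of $K$ that is at most $v_e/s_e$. Its \emph{padded size} is $t_e=v_e/\rho_e$, so that
\begin{equation}\label{eq:pad}
v_e=\rho_et_e\qquad\text{and}\qquad s_e\le t_e<Ks_e .
\end{equation}
For two edges at the same machine, $e$ is \emph{above} $f$, and $f$ is \emph{below} $e$, if $\rho_e>\rho_f$, or if $\rho_e=\rho_f$ and $e\prec f$. A \emph{top segment} of $E^j$ is a subset that contains, with each of its edges, all edges of $E^j$ above it.

In the fractional solution, each job proposes one unit of mass along its first edge and passes whatever is rejected on to its next edge. Each machine accepts proposals from the top until their padded size reaches $c$. Formally, for $p\in[0,1]^E$ and $e=(i,j)\in U$, let
\[
L_e(p)=\sum_{f\in E^j:\ f\text{ above }e}t_fp_f .
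\]
The accepted and the rejected mass of $e\in E$ are
\[
x_e(p)=\min\Big\{p_e,\ \frac{(c-L_e(p))^+}{t_e}\Big\}\qquad\text{and}\qquad r_e(p)=p_e-x_e(p),
\]
where $a^+=\max\{a,0\}$.

For the analysis we also need a variant in which a set $Z$ of edges is \emph{protected} from rejection. The set $Z$ will always be a top segment of one machine. We put $x^Z_e(p)=p_e$ for $e\in Z$, $x^Z_e(p)=x_e(p)$ for $e\notin Z$, and $r^Z(p)=p-x^Z(p)$. The map $\Phi^Z\colon[0,1]^E\to[0,1]^E$ is given by
\[
\Phi^Z(p)_e=\begin{cases}1&\text{if $e$ is the first edge of its job in $E$,}\\ r^Z_f(p)&\text{if $e$ is the next edge of its job in $E$ after $f$.}\end{cases}
\]
We write $\Phi=\Phi^\emptyset$.

Call a vector $h\in\mathbb R_{>0}^E$ \emph{admissible} if it is nonincreasing along the value order and $h_e\le Kh_f$ for all $e,f\in E$. The rounding was chosen so that admissible weights agree with both sides of the market:
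\begin{equation}\label{eq:weights}
v_eh_e\ge v_fh_f\ \text{ if }e\prec f,\qquad\qquad \rho_eh_e\ge\rho_fh_f\ \text{ if $e$ is above $f$.}
\end{equation}
The first inequality is clear. For the second, either $\rho_e=\rho_f$ and $e\prec f$, or $\rho_e\ge K\rho_f$ and $h_e\ge h_f/K$. We will combine \eqref{eq:weights} with summation by parts: if $a_1\ge\dots\ge a_k\ge0$ and all prefix sums of $b_1,\dots,b_k$ are nonnegative, then $\sum_la_lb_l\ge0$.

\begin{lemma}\label{lem:machine}
Let $p\le p'$ be vectors in $[0,1]^E$ and let $j$ be a machine. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item $r^Z(p)\le r^Z(p')$.
\item With $P(I)=\sum_{e\in I}t_ep_e$, every top segment $I$ of $E^j$ satisfies
\[
\sum_{e\in I}t_ex^Z_e(p)=\max\big\{P(I\cap Z),\ \min\{c,P(I)\}\big\}.
\]
\item $\sum_{e\in E^j}v_eh_e\big(x^Z_e(p')-x^Z_e(p)\big)\ge0$ for every admissible $h$.
\end{enumerate}
\end{lemma}

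\begin{proof}
For an unprotected edge, $t_er_e(p)=\min\{t_ep_e,(L_e(p)+t_ep_e-c)^+\}$. This is nondecreasing in $p$, which gives (i).

Part (ii) is clear if $I\subseteq Z$. Otherwise, we sum the identity
\[
t_ex_e(p)=\min\{c,L_e(p)+t_ep_e\}-\min\{c,L_e(p)\}
\]
over $I\setminus Z$. The left-hand side of (ii) then equals $P(I\cap Z)+\min\{c,P(I)\}-\min\{c,P(I\cap Z)\}$, which is the claimed maximum.

By (ii), the numbers $t_e(x^Z_e(p')-x^Z_e(p))$, listed from the top, have nonnegative prefix sums. Summation by parts with the weights $\rho_eh_e$ gives (iii).
\end{proof}

\begin{lemma}\label{lem:fixed}
The map $\Phi^Z$ has a unique fixed point $p^*$, and every $p$ with $p\le\Phi^Z(p)$ satisfies $p\le p^*$. The fixed point can be computed in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $E\neq\emptyset$. The map $\Phi^Z$ is continuous and, by Lemma~\ref{lem:machine}(i), monotone. Its iterates from $0$ therefore increase to a fixed point $p^*$ that lies below every other fixed point.

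Let $k_e$ be the number of edges of $E$ that come after $e$, and let $h_e=1+(K-1)k_e/|E|$. This vector is admissible. With $\gamma=1-\frac{K-1}{K|E|}$, we have $v_eh_e\le\gamma v_fh_f$ whenever $f\prec e$. Write $\|y\|=\sum_ev_eh_e|y_e|$. For $p\le p'$,
\[
\|\Phi^Z(p')-\Phi^Z(p)\|\le\gamma\sum_{f\in E}v_fh_f\big(r^Z_f(p')-r^Z_f(p)\big)\le\gamma\|p'-p\|,
\]
where the second inequality is Lemma~\ref{lem:machine}(iii), summed over all machines. Hence $p^*$ is the only fixed point. If $p\le\Phi^Z(p)$, the iterates from $p$ increase to a fixed point, so $p\le p^*$.

It remains to compute $p^*$. For each unprotected edge, select one of the conditions
\[
c\le L_e(p),\qquad L_e(p)\le c\le L_e(p)+t_ep_e,\qquad L_e(p)+t_ep_e\le c
\]
that holds at $p^*$. Under these linear constraints $\Phi^Z$ is affine. Together with $p\in[0,1]^E$ and $p=\Phi^Z(p)$, they define a polytope whose only point is $p^*$. So $p^*$ is a vertex of a polytope with a description of polynomial size, and its coordinates have polynomial encoding length \cite[Theorem~10.2]{Sch}.

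The $T$th iterate from $0$ is within distance $\gamma^T\sum_ev_eh_e$ of $p^*$. Its denominators divide $D^T$, where $D$ is a common denominator of the numbers $c/t_e$ and $t_f/t_e$. Thus polynomially many iterations give polynomially many correct digits, from which continued fractions recover $p^*$ exactly \cite[Corollary~6.3a]{Sch}.
\end{proof}

We let $p(E)$ denote the fixed point of $\Phi$, and call $x(p(E))$ the \emph{fractional greedy solution}. For one machine, it is the usual fractional greedy solution of the knapsack problem with sizes $t_e$ and capacity $c$. We regard $p(E_{-i})$ as a vector in $[0,1]^E$ by putting zeros on $E_i$. These zeros affect no other edge, so $p(E_{-i})\le\Phi(p(E_{-i}))$, and Lemma~\ref{lem:fixed} yields
\begin{equation}\label{eq:mono}
p(E_{-i})\le p(E).
\end{equation}

\section{Small Jobs}

In this section we give a mechanism whose overload is proportional to the size of the largest job.

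\begin{theorem}\label{thm:quota}
For all rational $K>1$ and $c>0$, there is a deterministic, strategyproof, polynomial-time mechanism with value at least $\LP(E)/(1+K/c)$. If all reported edges have size at most $\sigma$, then every machine has load at most
\[
c+\frac{2K-1}{K-1}\,\sigma .
\]
\end{theorem}

We call the mechanism \Quota\ and describe it in Algorithm~\ref{alg:quota}. The quota of job $i$ on an edge $e$ is the capacity $(c-L_e(p(E_{-i})))^+$ that the other jobs leave for it. We say that $e$ is \emph{open} if this quota is positive, and \emph{closed} otherwise. The job receives its first open edge in full, even if the quota is smaller than its size.

\begin{algorithm}[t]
\caption{\Quota\ with parameters $K>1$ and $c>0$}\label{alg:quota}
\begin{algorithmic}
\Require reported edges $E=E_1\cup\dots\cup E_n$
\Ensure assignment $A\subseteq E$
\State $A\gets\emptyset$
\For{$i\in[n]$}
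\State $Q_i\gets\{e\in U_i\mid L_e(p(E_{-i}))<c\}$
\If{$E_i\cap Q_i\ne\emptyset$} add the first edge of $E_i\cap Q_i$ to $A$
\EndIf
\EndFor
\State \textbf{return} $A$
\end{algorithmic}
\end{algorithm}

We begin with the value. Removing a job can only increase its quotas, so each job does at least as well as in the fractional greedy solution.

\begin{lemma}\label{lem:value}
Let $a_i$ be the value that \Quota\ gives to job $i$, and let $F_j=\sum_{e\in E^j}v_ex_e(p(E))$. Then $\sum_jF_j\le\sum_ia_i$, and every edge $e=(i,j)\in E$ satisfies
\[
v_e\le a_i+\frac Kc\,s_eF_j .
\]
\end{lemma}

\begin{proof}
Write $p=p(E)$. If $x_e(p)>0$ for some $e\in E_i$, then $L_e(p)<c$. By \eqref{eq:mono}, the edge $e$ is open, so $a_i\ge v_e$. The accepted masses of a job sum to at most $1$, and the first claim follows.

The second claim is trivial if $e$ is open. If $e$ is closed, then $L_e(p)\ge c$ by \eqref{eq:mono}. By Lemma~\ref{lem:machine}(ii), the edges above $e$ have accepted padded size $c$. Each of them has rounded density at least $\rho_e$, so $F_j\ge\rho_ec$. With \eqref{eq:pad}, we get $v_e=\rho_et_e\le Ks_eF_j/c$.
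\end{proof}

Bounding the load takes more work. Our tool compares two solutions, the second of which has more proposals and more rejections. In the second solution all jobs are worse off and all machines but one are better off, and this limits what the remaining machine can gain.

\begin{lemma}\label{lem:exchange}
Let $j$ be a machine and let $Z,Z'$ be top segments of $E^j$. Let $p\le p'$ be vectors with $r^Z(p)\le r^{Z'}(p')$. Let $N$ be a set of jobs on whose edges $p=\Phi^Z(p)$ and $p'=\Phi^{Z'}(p')$ hold. Then $\Delta=x^{Z'}(p')-x^Z(p)$ satisfies, for every admissible $h$,
\[
\sum_{e\in E^j}v_eh_e\Delta_e\le\sum_{i\notin N}\sum_{e\in E_i}v_eh_e\Delta_e .
\]
\end{lemma}

\begin{proof}
Consider a job in $N$ with edges $e_1\prec\dots\prec e_k$. In both solutions, the accepted mass on $e_1,\dots,e_l$ is one minus the rejected mass on $e_l$. Hence all prefix sums of $\Delta_{e_1},\dots,\Delta_{e_k}$ are nonpositive. By \eqref{eq:weights} and summation by parts, $\sum_lv_{e_l}h_{e_l}\Delta_{e_l}\le0$. So $\sum_{e\in E}v_eh_e\Delta_e$ is at most the right-hand side of the claim.

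The machines other than $j$ have no protected edges. By Lemma~\ref{lem:machine}(iii), each of them contributes a nonnegative amount to $\sum_{e\in E}v_eh_e\Delta_e$. So this sum is at least the left-hand side.
\end{proof}

We apply the lemma with the following weights. For an edge $f\in E^j$, let
\[
h^f_e=\begin{cases}1/\rho_f&\text{if }e\prec f,\\ 1/(K\rho_f)&\text{otherwise.}\end{cases}
\]
This vector is admissible. For $e\in E^j$, it satisfies
\begin{equation}\label{eq:gap}
v_eh^f_e\ge t_e\ \text{ if $e$ is above $f$},\qquad v_fh^f_f=\frac{t_f}K,\qquad v_eh^f_e\le\frac{t_e}K\ \text{ if $e$ is below $f$.}
\end{equation}
Indeed, an edge above $f$ has either $\rho_e=\rho_f$ and $e\prec f$, or $\rho_e\ge K\rho_f$. An edge below $f$ has either $\rho_e=\rho_f$ and $f\prec e$, or $\rho_e\le\rho_f/K$.

We can now state the key property of \Quota.

\begin{lemma}\label{lem:load}
Suppose that \Quota\ assigns at least one edge to machine $j$, and let $f$ be the lowest of these edges. Then the load of $j$ is at most $c+s_f+t_f/(K-1)$.
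\end{lemma}

The proof protects all edges from the top of the machine down to $f$, and then lifts the protection one edge at a time, from the bottom. We show that every assigned job has arrived at the machine by the time its own edge loses protection. It then suffices to bound the mass that ever arrives at a protected edge. This mass is small because each unit that the machine gives up brings back at most $1/K$ units.

\begin{proof}[Proof of Lemma~\ref{lem:load}]
List the edges of $E^j$ from the top as $f_1,f_2,\dots$, and let $f=f_d$. Abbreviate $t_u=t_{f_u}$. For $q\in[d]$, let $Z_q=\{f_1,\dots,f_q\}$, let $p^q$ be the fixed point of $\Phi^{Z_q}$, and let $x^q=x^{Z_q}(p^q)$. We have $\Phi^{Z_q}\le\Phi^{Z_{q-1}}$ pointwise, so Lemma~\ref{lem:fixed} gives $p^d\le p^{d-1}\le\dots\le p^1$. Define the protected mass and its excess by
\[
W_q=\sum_{u\le q}t_up^q_{f_u}\qquad\text{and}\qquad X_q=(W_q-c)^+ .
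\]

\smallskip
\emph{Step 1: assigned jobs arrive.} Suppose that $f_q$ is assigned to job $i$, and let $\bar p=p(E_{-i})$. We claim that
\begin{equation}\label{eq:arrive}
r^{Z_q}(\bar p)=r(\bar p),\qquad\bar p\le p^q,\qquad p^q_{f_q}=x^q_{f_q}=1,\qquad x^q_e=0\ \text{ for all }e\in E_i\setminus\{f_q\}.
\end{equation}
Since $f_q$ is open, $L_{f_q}(\bar p)<c$, and we also have $\bar p_{f_q}=0$. So no mass on $Z_q$ is rejected at $\bar p$, even without protection. This is the first identity. It implies $\bar p\le\Phi^{Z_q}(\bar p)$, and Lemma~\ref{lem:fixed} gives $\bar p\le p^q$.

Every edge $e\in E_i$ with $e\prec f_q$ is closed and lies at a machine other than $j$. It is therefore unprotected and satisfies $L_e(p^q)\ge L_e(\bar p)\ge c$, so $x^q_e=0$. The whole mass of job $i$ thus reaches $f_q$, where it is accepted. This proves \eqref{eq:arrive}.

If $W_d\le c$, then no mass on $Z_d$ would be rejected at $p^d$ without protection, so $p^1=\dots=p^d$ by uniqueness. By \eqref{eq:pad} and \eqref{eq:arrive}, the load is then at most $W_d\le c$. From now on we assume that $W_d>c$.

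\smallskip
\emph{Step 2: inserting the lowest job.} Let $i$ be the job of $f_d$ and let $\bar p=p(E_{-i})$. Define
\[
L=L_{f_d}(\bar p),\qquad B=\sum_{u>d}t_ux_{f_u}(\bar p),\qquad I_0=\sum_{u<d}t_u\big(p^d_{f_u}-\bar p_{f_u}\big).
\]
At $\bar p$, all mass above $f_d$ is accepted, so $L+B\le c$ by Lemma~\ref{lem:machine}(ii).

We apply Lemma~\ref{lem:exchange} to $\bar p$ and $p^d$ with $Z=\emptyset$, $Z'=Z_d$, $N=[n]\setminus\{i\}$, and $h=h^{f_d}$. Its hypotheses follow from \eqref{eq:arrive} and Lemma~\ref{lem:machine}(i). By \eqref{eq:arrive}, the right-hand side consists of the term of $f_d$ alone, which cancels against the same term on the left. For the edges above $f_d$, we have $\Delta_e=p^d_e-\bar p_e\ge0$. For the edges below $f_d$, we have $x^d_e=0$ because $W_d>c$, so $\Delta_e=-x_e(\bar p)\le0$. Now \eqref{eq:gap} yields $I_0-B/K\le0$.

On the other hand, $X_d=L+I_0+t_d-c\le I_0+t_d-B$. Therefore $KI_0\le B\le I_0+t_d-X_d$, that is,
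\begin{equation}\label{eq:start}
(K-1)I_0\le t_d-X_d .
\end{equation}

\smallskip
\emph{Step 3: lifting the protection of one edge.} For $2\le q\le d$, let
\[
I_q=\sum_{u<q}t_u\big(p^{q-1}_{f_u}-p^q_{f_u}\big).
\]
We claim that
\begin{equation}\label{eq:step}
(K-1)I_q\le X_q-X_{q-1}.
\end{equation}
If $W_q\le c$, then $p^{q-1}=p^q$ as at the end of Step~1, and both sides are zero.

Suppose that $W_q>c$. Then the edges below $f_q$ have no accepted mass in $x^q$, nor in $x^{q-1}$, since $p^{q-1}\ge p^q$. Let $R=t_q(x^q_{f_q}-x^{q-1}_{f_q})$ be the net padded size given up on $f_q$. We apply Lemma~\ref{lem:exchange} to $p^q$ and $p^{q-1}$ with $Z=Z_q$, $Z'=Z_{q-1}$, $N=[n]$, and $h=h^{f_q}$. This is allowed because $r^{Z_q}(p^q)\le r^{Z_{q-1}}(p^q)\le r^{Z_{q-1}}(p^{q-1})$. The right-hand side is zero, and \eqref{eq:gap} yields $I_q-R/K\le0$.

By Lemma~\ref{lem:machine}(ii), the total accepted padded size at $j$ is $W_q=c+X_q$ in $x^q$, and it is $\max\{W_{q-1},c\}=c+X_{q-1}$ in $x^{q-1}$. The second total minus the first is $I_q-R$. Hence $KI_q\le R=I_q+X_q-X_{q-1}$, which is \eqref{eq:step}.

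\smallskip
\emph{Step 4: adding up.} Let $\bar p$ be as in Step~2. If $f_u$ with $u<d$ is assigned, then \eqref{eq:arrive} gives
\[
1=p^u_{f_u}=\bar p_{f_u}+\big(p^d_{f_u}-\bar p_{f_u}\big)+\sum_{q=u+1}^d\big(p^{q-1}_{f_u}-p^q_{f_u}\big).
\]
The terms on the right are nonnegative for every $u<d$, whether or not $f_u$ is assigned. We multiply by $t_u$ and sum over $u$. By \eqref{eq:start} and \eqref{eq:step}, the assigned edges above $f_d$ have total padded size at most
\[
L+I_0+\sum_{q=2}^dI_q\le c+\frac{(t_d-X_d)+(X_d-X_1)}{K-1}\le c+\frac{t_d}{K-1}.
\]
Sizes are at most padded sizes, and the edge $f_d$ adds $s_f$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
We show the claim for \Quota. The set $Q_i$ does not depend on the report of job $i$, so the mechanism is strategyproof by Lemma~\ref{lem:menu}. It computes $n$ fixed points, which takes polynomial time by Lemma~\ref{lem:fixed}. By Lemma~\ref{lem:load} and \eqref{eq:pad}, every load is at most $c+\sigma+K\sigma/(K-1)$.

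Finally, let $y$ be an optimal solution of the linear program. By Lemma~\ref{lem:value},
\[
\LP(E)=\sum_{e\in E}v_ey_e\le\sum_ia_i+\frac Kc\sum_jF_j\le\Big(1+\frac Kc\Big)\sum_ia_i .\qedhere
\]
\end{proof}

For tiny jobs, or with a large constant overload, the guarantee approaches the factor $1/2$ that greedy attains for matchings.

\begin{corollary}\label{cor:small}
For every rational $\eta\in(0,1/2)$, there are deterministic, strategyproof, polynomial-time mechanisms that are
\begin{enumerate}[label=(\roman*)]
\item feasible and $\frac{1-2\eta}{2-2\eta}$-approximate if all sizes are at most $\eta^2$;
\item $\frac1{2+\eta}$-approximate with load at most $3+1/\eta$ for arbitrary sizes.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:quota} with $K=1+\eta$. For (i), take $c=(1+\eta)(1-2\eta)$, so that the load is at most $c+\eta(1+2\eta)=1$. For (ii), take $c=1$ and $\sigma=1$.
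\end{proof}

\section{General Jobs}

We now combine \Quota\ for the small edges with \Match\ for the large ones.

\subsection{Deterministic Mechanisms}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
For every rational $\delta\in(0,1]$, there is a deterministic, strategyproof, polynomial-time mechanism that is $\frac{\delta}{10+\delta}$-approximate and loads each machine by at most $\delta+\max_{e\in E}s_e$. In particular, its load never exceeds $1+\delta$, and it is feasible if all sizes are at most $1-\delta$.
\end{theorem}

The mechanism, \QM, is shown in Algorithm~\ref{alg:qm}. Each machine takes one large job and keeps a share $\delta$ of its capacity for small jobs. A job may be large on some machines and small on others. It takes part in both procedures and keeps the better of the two results.

\begin{algorithm}[t]
\caption{\QM\ with parameter $\delta\in(0,1]$}\label{alg:qm}
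\begin{algorithmic}
\Require reported edges $E=E_1\cup\dots\cup E_n$
\Ensure assignment $A\subseteq E$
\State $A_1\gets$ output of \Quota\ with $K=2$ and $c=\delta/2$ on $\{e\in E\mid s_e\le\delta/6\}$
\State $A_2\gets$ output of \Match\ on $\{e\in E\mid s_e>\delta/6\}$
\State \textbf{return} the set consisting of the first edge in $A_1\cup A_2$ of each job that has one
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each job receives its first reported edge in the union of two menus: its open small edges, and the large edges in its menu for \Match. Neither menu depends on its report, so \QM\ is strategyproof by Lemma~\ref{lem:menu}. It clearly runs in polynomial time. By Theorem~\ref{thm:quota}, the set $A_1$ loads each machine by at most $\delta/2+3\cdot\delta/6=\delta$, and $A_2$ adds at most one job.

Let $A$ be the output and let $u_i$ be the value it gives to job $i$. Then $u_i$ is at least the value of $i$ in $A_1$ and in $A_2$. Let $F_j$ be as in Lemma~\ref{lem:value} for the small edges, and let $G_j$ be as in Lemma~\ref{lem:match} for the large edges. We have $\sum_jF_j\le v(A_1)\le v(A)$ and $\sum_jG_j=v(A_2)\le v(A)$.

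A small edge $e=(i,j)$ satisfies $v_e\le u_i+4s_eF_j/\delta$. A large edge satisfies $v_e\le u_i+G_j\le u_i+6s_eG_j/\delta$. Summing over the edges of an optimal feasible assignment gives
\[
\OPT(E)\le\sum_iu_i+\frac4\delta\sum_jF_j+\frac6\delta\sum_jG_j\le\Big(1+\frac{10}\delta\Big)v(A).\qedhere
\]
\end{proof}

Slack is not needed if jobs can only hide edges and no job is tiny on one machine and large on another. We say that $U$ has \emph{size spread} $\Lambda\ge1$ if $s_e\le\Lambda s_f$ for any two edges $e,f\in U_i$ of the same job. For example, $\Lambda=1$ if the capacities are equal and each job has a single size, while the values are arbitrary.

\begin{theorem}\label{thm:spread}
For size spread $\Lambda$, there is a deterministic, feasible, polynomial-time mechanism that is strategyproof against hiding and $\frac1{6+10\Lambda}$-approximate.
\end{theorem}

As in~\cite{CKK}, we choose between two mechanisms by a threshold test that hiding cannot turn in an agent's favor.

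\begin{proof}
Call job $i$ \emph{light} if all edges in $U_i$ have size at most $1/5$, and \emph{heavy} otherwise. This distinction does not depend on the reports. Let $\lambda$ be the optimal value of the linear program for the light jobs, and let $\mu$ be the maximum value of a matching of the heavy jobs. If $\lambda/6\ge\mu/2$, run \Quota\ with $K=2$ and $c=2/5$ on the light jobs. Otherwise, run \Match\ on the heavy jobs. Both outcomes are feasible, the first by Theorem~\ref{thm:quota}.

A light job gets nothing in the second branch. By hiding edges, it cannot increase $\lambda$ or change $\mu$, so it cannot move the mechanism from the second branch to the first. Within the first branch, it cannot gain either. The same argument applies to heavy jobs with the branches exchanged.

By Theorem~\ref{thm:quota} and Lemma~\ref{lem:match}, the value of the output is at least $\max\{\lambda/6,\mu/2\}$. Every edge of a heavy job has size greater than $1/(5\Lambda)$. The heavy part of a feasible assignment thus splits into fewer than $5\Lambda$ matchings. Hence $\OPT(E)\le\lambda+5\Lambda\mu\le(6+10\Lambda)\max\{\lambda/6,\mu/2\}$.
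\end{proof}

\subsection{Randomized Mechanisms}

For arbitrary instances and exact capacities, the choice between the two procedures can be left to a coin. No sampling of jobs is required.

\begin{theorem}\label{thm:coin}
There is a feasible, universally strategyproof, polynomial-time mechanism that is $\frac1{12}$-approximate and uses a single fair coin.
\end{theorem}

\begin{proof}
Let $E'$ be the set of reported edges of size at most $1/5$, and let $E''=E\setminus E'$. On heads, run \Quota\ with $K=2$ and $c=2/5$ on $E'$. On tails, run \Match\ on $E''$. Both branches are strategyproof and feasible.

The first branch has value at least $\OPT(E')/6$ by Theorem~\ref{thm:quota}. A feasible assignment has at most four edges of $E''$ on each machine. Lemma~\ref{lem:match} therefore gives $\OPT(E'')\le\sum_ig_i+4\sum_jG_j$, so the second branch has value at least $\OPT(E'')/5$. The claim follows from $\OPT(E)\le\OPT(E')+\OPT(E'')$.
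\end{proof}

\section{Discussion}

We have shown that the generalized assignment problem admits deterministic strategyproof mechanisms with a constant guarantee under any fixed amount of slack. The underlying fact is that quotas read off different fractional solutions, one for each job, are almost consistent with each other.

The case $\delta=0$ is not settled by our results, and we do not know whether the dependence on $1/\delta$ in Theorem~\ref{thm:main} is necessary. A job that fills a machine excludes all others, so almost consistent quotas are no longer enough: all jobs have to agree exactly on how the machine is used. Theorem~\ref{thm:spread} reaches such an agreement when every job is either light or heavy. For hiding, the open case is thus that of jobs that fill some machines and are tiny on others.

A second question concerns agents that own several jobs, as in~\cite{CKKM}. Our load bound uses that a job can only disturb the fractional solution by the value of the one edge it receives. An agent with many jobs can cause a much larger disturbance, and it would be interesting to know whether slack still allows for a deterministic constant-factor mechanism in that setting.

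\end{document}
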